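\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Hardy norm of a univalent function]{A short proof of an integral means formula for the Hardy norm of a univalent function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\'erez-Gonz\'alez, R\"atty\"a and Vesikko proved that
\begin{equation}\label{abs}
\|f\|_{H^p}^p\asymp\int_0^1M_q^p(r,f')(1-r)^{p\left(1-\frac1q\right)}\,dr+|f(0)|^p\tag{\dag}
\end{equation}
holds for univalent functions when $q>\frac{2p}{2+p}$, and for close-to-convex functions when $q\ge1$. We give a short proof of both statements, which relies on no earlier case of \eqref{abs}. For close-to-convex functions it consists of one integration by parts and Hardy's inequality, and it yields the exact range $q>\frac{p}{1+p}$.
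\end{abstract}

\maketitle

\section{Introduction and results}

Write $\H(\D)$ for the set of functions analytic in the unit disc $\D$. The integral means of $f\in\H(\D)$ are
$$
M_p(r,f)=\left(\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta\right)^{\frac1p},\quad 0<p<\infty,
\qquad M_\infty(r,f)=\max_{|z|=r}|f(z)|.
$$
They are non-decreasing in $r$, and $f$ belongs to the Hardy space $H^p$ when $\|f\|_{H^p}=\sup_{r<1}M_p(r,f)$ is finite. We use $\U$ for the class of univalent, that is, injective, members of $\H(\D)$. A function $f\in\H(\D)$ is close-to-convex if $\re(f'/g')>0$ in $\D$ for some $g\in\U$ with convex image. Such an $f$ is univalent, and such a $g$ satisfies $\re(1+zg''(z)/g'(z))>0$ in $\D$. These facts and the general background can be found in \cite{Duren70} and \cite[Chapter~2]{Duren83}.

Two classical inequalities tie the Hardy norm of a univalent function to its maximum modulus. The first, from 1927, is due to Prawitz \cite{Prawitz}, see also \cite[Theorem~2.22]{Duren83}: for $0<p<\infty$,
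\begin{equation}\label{prawitz}
M_p^p(r,f)\le p\int_0^rM_\infty^p(t,f)\,\frac{dt}{t},\quad 0<r<1,\quad f\in\U,\quad f(0)=0.
\end{equation}
The second is due to Hardy and Littlewood \cite[p.~411]{HL}: for $0<p<\infty$,
\begin{equation}\label{hl}
\int_0^1M_\infty^p(r,f)\,dr\le\pi\|f\|_{H^p}^p,\quad f\in\H(\D).
\end{equation}

This note concerns the corresponding description in terms of the derivative,
\begin{equation}\label{main}
\|f\|_{H^p}^p\asymp\int_0^1M_q^p(r,f')(1-r)^{p\left(1-\frac1q\right)}\,dr+|f(0)|^p.
\end{equation}
In 1962 Pommerenke \cite{Po62} obtained \eqref{main} on $\U$ for $q=1$ and $p<2$. The case $p\le q$ was settled in 2004 by Baernstein, Girela and Pel\'aez \cite{BGP}, and the case $\frac{p}{1+p}<q<p<2+\frac2{157}$ in 2009 by Gonz\'alez and Pel\'aez \cite{GP}. The latter authors also showed that \eqref{main} with $q=1$ fails on $\U$ for $p\ge\frac{100}{17}$, and deduced from work of Thomas \cite{Thomas} that it holds for every $p$ if $f$ is close-to-convex.

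In 2022 P\'erez-Gonz\'alez, R\"atty\"a and Vesikko \cite[Theorem~1]{PRV} established \eqref{main} on $\U$ when $\frac{2p}{2+p}<q<2$ or $q\ge2$, and for close-to-convex functions when $q\ge1$. A weighted version for $p,q\ge2$ appears in \cite{PRV2}. Our purpose is to give a short proof of their theorem, in the following form.

\begin{theorem}\label{thm}
Let $0<p,q<\infty$. If $q>\frac{2p}{2+p}$, then \eqref{main} holds for all $f\in\U$. If $q>\frac{p}{1+p}$, then \eqref{main} holds for all close-to-convex functions $f$.
\end{theorem}

Since $\frac{2p}{2+p}<2$ and $\frac{p}{1+p}<1$, this contains the whole of \cite[Theorem~1]{PRV}. The second range is exact, because for $q\le\frac{p}{1+p}$ the integral in \eqref{main} diverges already for $f(z)=z$. We have not seen the case $q<1$ stated for large $p$. The first range is not exact, as \cite{GP} shows.

The proof in \cite{PRV} treats $q<2$ and $q\ge2$ by different methods, and for close-to-convex functions it distinguishes $q=1$, $1<q<2$ and $q\ge2$. It calls on the theorem of Baernstein, Girela and Pel\'aez, two theorems of Flett \cite{Flett}, an estimate for the means of $\Delta|f|^p$ \cite[Proposition~8.1]{Po92}, the distortion theorem and the results of Thomas. We need none of these. Apart from \eqref{prawitz}, \eqref{hl} and the textbook facts recalled above, everything is proved in Section~\ref{sec2}.

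The simplification comes from lowering $q$. Up to a constant, the integral in \eqref{main} decreases as $q$ increases, so each class requires only one estimate, for an exponent near the bottom of its range. For close-to-convex functions this takes us below $q=1$, where the stronger statement is the easier one to prove. The reason is that $\re h>0$ implies $|h|^q\cos\frac{\pi q}2\le\re h^q$ when $0<q<1$. One integration by parts then gives
\begin{equation}\label{ctc}
\cos\frac{\pi q}{2}\,M_q^q(r,f')\le\frac1r\int_0^rM_\infty^q(t,f')\,dt,\quad 0<r<1,\quad 0<q<1,
\end{equation}
for every close-to-convex $f$.

The individual devices have a history. Inequality \eqref{ctc} is a quantitative form of a 1978 theorem of Holland and Twomey \cite{HT}, by which a close-to-convex $f$ has $f'\in H^q$, $0<q<1$, exactly when $\int_0^1M_\infty^q(r,f')\,dr<\infty$. We prove it in full but do not claim it as new. Integration by parts against the argument of a starlike function is a method of Clunie and Pommerenke \cite{CP} and Thomas \cite{Thomas}. For general univalent functions we split off a power of $|f|$ by H\"older's inequality, a classical idea that is also used in \cite{PRV} for $q<2$. We apply it on an annulus instead of a circle, so that one factor is evaluated by a change of variable and the other by \eqref{prawitz}. The auxiliary inequalities \eqref{hardy} and \eqref{means} below are standard, compare \cite{Flett} and \cite[Theorem~5.9]{Duren70}.

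Finally, $A\lesssim B$ means that $A\le CB$ with a constant $C$ depending only on the exponents involved, and $A\asymp B$ means that both $A\lesssim B$ and $B\lesssim A$ hold. Either side may be infinite. Area measure is denoted by $dA$, and the area of a set $R$ by $|R|$.

\section{Proof of Theorem~\ref{thm}}\label{sec2}

Let $f\in\U$. As $|f(0)|\le\|f\|_{H^p}$, we have $\|f\|_{H^p}^p\asymp\|f-f(0)\|_{H^p}^p+|f(0)|^p$, so we may assume $f(0)=0$. Throughout, put $\rho=\frac{1+r}{2}$, $M(r)=M_\infty(r,f)$ and
$$
J=\int_0^1M^p(r)\,dr,\qquad
I_q=\int_0^1M_q^p(r,f')(1-r)^{p\left(1-\frac1q\right)}\,dr,\quad 0<q\le\infty.
$$

We start with three standard facts. By the Schwarz lemma, $M(t)\le\frac{2t}{r}M(\frac r2)$ for $t\le\frac r2$, and hence
$\sigma\int_0^{r/2}M^\sigma(t)\frac{dt}t\le M^\sigma(\frac r2)\le\frac2r\int_{r/2}^rM^\sigma(t)\,dt$. Thus \eqref{prawitz} gives, for each $0<\sigma<\infty$,
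\begin{equation}\label{prawitz2}
M_\sigma^\sigma(r,f)\lesssim\frac1r\int_0^rM^\sigma(t)\,dt,\quad 0<r<1.
\end{equation}
With $\sigma=p$, this and \eqref{hl} show that $\|f\|_{H^p}^p\asymp J$. Our task is therefore to prove $I_q\asymp J$.

The second fact is Hardy's inequality: if $\gamma>0$, $\alpha>-1$ and $\phi:[0,1)\to[0,\infty)$ is non-decreasing, then
\begin{equation}\label{hardy}
\int_0^1\left(\frac1r\int_0^r\phi(t)\,dt\right)^\gamma(1-r)^\alpha\,dr
\lesssim\int_0^1\phi^\gamma(r)(1-r)^{\gamma+\alpha}\,dr.
\end{equation}
To check it, set $r_n=1-2^{-n}$, $a_n=2^{-n}\phi(r_n)$ and $\delta=\frac{1+\alpha}2>0$. For $r_{n-1}<r\le r_n$, the mean of $\phi$ over $[0,r]$ is at most its mean over $[0,r_n]$, and so at most
$2\sum_{k=1}^na_k\lesssim\max_{1\le k\le n}2^{(n-k)\delta/\gamma}a_k$. The left side of \eqref{hardy} is thus bounded by a constant times
$$
\sum_{n=1}^\infty2^{-2n\delta}\sum_{k=1}^n2^{(n-k)\delta}a_k^\gamma
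\asymp\sum_{k=1}^\infty2^{-2k\delta}a_k^\gamma
\lesssim\sum_{k=1}^\infty\int_{r_k}^{r_{k+1}}\phi^\gamma(r)(1-r)^{\gamma+\alpha}\,dr.
$$

The third fact compares different exponents. Since $|f'|^q$ is subharmonic, the Poisson integral over $|z|=\rho$ gives $M_\infty^q(r,f')\le\frac4{1-r}M_q^q(\rho,f')$. Together with $M_\beta^\beta\le M_\infty^{\beta-q}M_q^q$, this yields
\begin{equation}\label{means}
M_\beta(r,f')\lesssim(1-r)^{\frac1\beta-\frac1q}M_q(\rho,f'),\quad 0<q<\beta\le\infty.
\end{equation}
As $1-r=2(1-\rho)$, integration shows that
\begin{equation}\label{mono}
I_\beta\lesssim I_q,\quad 0<q<\beta\le\infty.
\end{equation}

The lower bound for $I_q$ is now immediate for all $p$ and $q$. Indeed, $M(r)\le\int_0^rM_\infty(t,f')\,dt$, so \eqref{hardy} with $\gamma=p$ and $\alpha=0$, followed by \eqref{mono}, gives
$$
J\lesssim I_\infty\lesssim I_q.
$$
It remains to prove $I_q\lesssim J$ in the two cases of the theorem.

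\medskip

Suppose first that $q>\frac{2p}{2+p}$. By \eqref{mono} we may assume $q<2$. Then $\frac1q=\frac12+\frac1s$ with $p<s<\infty$. Fix $\sigma\in(p,s)$ and put $b=\frac\sigma s\in(0,1)$. The annulus $R=\{z:r<|z|<\rho\}$ has area $|R|\asymp1-r$, and $f$ maps it injectively into the disc $|w|<M(\rho)$. Hence
$$
\int_R\frac{|f'|^2}{|f|^{2b}}\,dA\le\int_{|w|<M(\rho)}\frac{dA(w)}{|w|^{2b}}=\frac{\pi}{1-b}M^{2-2b}(\rho).
$$
The monotonicity of the means and H\"older's inequality now give
\begin{align*}
|R|^{\frac1q}M_q(r,f')
\le\left(\int_R|f'|^q\,dA\right)^{\frac1q}
&\le\left(\int_R\frac{|f'|^2}{|f|^{2b}}\,dA\right)^{\frac12}\left(\int_R|f|^\sigma\,dA\right)^{\frac1s}\\
&\lesssim M^{1-b}(\rho)\,|R|^{\frac1s}M_\sigma^b(\rho,f).
\end{align*}
Since $1-\frac2q+\frac1s=-\frac b\sigma$, it follows that
$$
(1-r)^{1-\frac1q}M_q(r,f')
\lesssim M^{1-b}(\rho)\left(\frac{M_\sigma(\rho,f)}{(1-\rho)^{1/\sigma}}\right)^b
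\le M(\rho)+\frac{M_\sigma(\rho,f)}{(1-\rho)^{1/\sigma}}.
$$
Raise this to the power $p$ and integrate. By \eqref{prawitz2}, and then \eqref{hardy} with $\gamma=\frac p\sigma$ and $\alpha=-\frac p\sigma>-1$, we obtain
$$
I_q\lesssim J+\int_0^1\left(\frac1r\int_0^rM^\sigma(t)\,dt\right)^{\frac p\sigma}(1-r)^{-\frac p\sigma}\,dr\lesssim J.
$$
This proves the first assertion.

\medskip

Suppose next that $f$ is close-to-convex and $q>\frac p{1+p}$. By \eqref{mono} we may assume $q<1$. Grant \eqref{ctc} for the moment, and apply \eqref{hardy} with $\gamma=\frac pq$ and $\alpha=p-\frac pq>-1$. This gives
$$
I_q\lesssim\int_0^1\left(\frac1r\int_0^rM_\infty^q(t,f')\,dt\right)^{\frac pq}(1-r)^{p-\frac pq}\,dr
\lesssim I_\infty\lesssim J,
$$
where the last step is Cauchy's estimate $(1-r)M_\infty(r,f')\le2M(\rho)$.

To prove \eqref{ctc}, write $f'=g'h$ with $g$ convex and $\re h>0$. Fix an analytic branch of $\log g'$, use it to define $(g')^q$, and put $(f')^q=(g')^qh^q$, where $h^q$ is the principal power. If $(f')^q=\sum_{n\ge0} c_nz^n$, then
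$$
Q(z)=\int_0^1f'(x^{1/q}z)^q\,dx=\sum_{n=0}^\infty\frac{q}{n+q}\,c_nz^n
$$
satisfies $(f')^q=Q+\frac1{iq}\frac{\partial Q}{\partial\theta}$, where $z=re^{i\theta}$. Fix $r$ and let $\chi(\theta)=\im\log g'(re^{i\theta})$. This function is $2\pi$-periodic, so an integration by parts on the circle $|z|=r$ yields
$$
\int_0^{2\pi}|g'|^qh^q\,d\theta
=\int_0^{2\pi}\left(Q+\frac1{iq}\frac{\partial Q}{\partial\theta}\right)e^{-iq\chi}\,d\theta
=\int_0^{2\pi}Qe^{-iq\chi}(1+\chi')\,d\theta.
$$
On the left, the real part of the integrand is at least $|f'|^q\cos\frac{\pi q}2$, because $|\arg h|<\frac\pi2$. On the right, $1+\chi'=\re(1+zg''/g')$ is positive and has mean value $1$. Consequently
$$
\cos\frac{\pi q}2\,M_q^q(r,f')\le M_\infty(r,Q)\le\int_0^1M_\infty^q(xr,f')\,dx,
$$
where we used $x^{1/q}\le x$. This is \eqref{ctc}, and the proof of Theorem~\ref{thm} is complete.\hfill$\Box$

\end{document}
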